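\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newcommand{\B}[1]{{\mathbf #1}}
\newcommand{\cp}{\mathbf{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mX}{\mathcal{X}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\IEmb}{\Im Emb}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\cod}{cod}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

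\begin{document}

\title[Embeddings of many symplectic balls]{Embeddings of arbitrarily many symplectic balls into the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the space of symplectic embeddings of $n$ balls into the complex projective plane, for arbitrary $n$. For small balls whose capacities add up to less than five times the area of a line, we prove that it is weakly homotopy equivalent to an explicit Zariski open subset of the configuration space of $n$ points. The same holds for $n\le 9$ whenever the three largest capacities add up to less than the area of a line. We deduce the homotopy type of the symplectomorphism groups of many equal blow-ups, including some on which the first Chern class has negative area. We also show that a bound on the total capacity is necessary: the comparison fails for arbitrarily small balls of total capacity less than nine.
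\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\paragraph{\bf Background.}
The space of symplectic embeddings of given balls into $\cp^2$ is connected \cite{McD98}. Its homotopy type depends on the sizes of the balls, and it is expected to reflect the geometry of plane curves through finite sets of points.

Let $\omega$ be the Fubini--Study form for which a line has area $1$, and let $J_0$ be the standard complex structure. Given capacities $\B c=(c_1,\dots,c_n)$ with $\sum c_i^2<1$, let $\Emb_n(\B c,\cp^2)$ be the space of symplectic embeddings of $B^4(c_1)\sqcup\dots\sqcup B^4(c_n)$, and let $\IEmb_n(\B c,\cp^2)$ be its quotient by reparametrizations of the balls. Its algebraic counterpart is the following Zariski open set of ordered configurations:
\[
F_{\B c}=\Big\{\B p\in\Conf_n(\cp^2)\ \Big|\ \sum_i c_i\mult_{p_i}C<\deg C\ \text{ for every algebraic curve } C\Big\}.
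\]
These are the configurations whose blow-up has a K\"ahler form in the class $L-\sum c_iE_i$.

Pinsonnault determined $\IEmb_n(\B c,\cp^2)$ for $n\le2$ \cite{P1}. Anjos, K\k{e}dra and Pinsonnault proved that it is equivalent to $F_{\B c}$ for $n\le 4$, and conjectured a description by strata of $\Conf_n(\cp^2)$ for $n\le8$ \cite{AKP1}. The closest earlier result for arbitrary $n$ is their theorem that the embedding space is equivalent to $\Conf_n(\cp^2)$ when $\sum c_i<1$ \cite{AKP2}. This is the chamber in which no curve imposes a condition. For the stability of symplectomorphism groups of blow-ups see \cite{ALLP}, and for their groups of components when $\sum c_i<3$ see \cite{LLW}.

\medskip
\paragraph{\bf Main results.}
We determine the embedding space for any number of balls, in a range where lines, conics, cubics and quartics of every genus impose conditions.

\begin{theorem}\label{main}
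Let $c_1\ge\dots\ge c_n>0$, and suppose that $c_1+c_2+c_3<1$, where missing capacities count as zero. Assume that
\begin{enumerate}[label=(\roman*)]
\item $c_1+\dots+c_n+10\,c_1<5$, or
\item $n\le 9$.
\end{enumerate}
Then $\IEmb_n(\B c,\cp^2)$ is weakly homotopy equivalent to $F_{\B c}$. In particular, it is simply connected and has the weak homotopy type of a finite complex.
\end{theorem}

For balls of capacity at most $1/5$, condition (i) contains the whole range $\sum c_i<3$, in which the first Chern class of the blow-up has positive area. For smaller balls it goes well beyond that range. Part (ii) gives the conjecture of \cite{AKP1} in all chambers with $c_1+c_2+c_3<1$ and extends it to nine balls. Nine equal balls embed exactly when their capacity is less than $1/3$, so that case is settled completely.

\begin{corollary}\label{nine}
The space of nine unparametrized balls of capacity $c$ is weakly homotopy equivalent to the space of nine ordered points satisfying the following conditions.
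\begin{center}
\begin{tabular}{|c|l|}
\hline
Capacity & Conditions on the points\\ \hline\hline
$c<1/9$ & none\\ \hline
$1/k\le c<1/(k-1)$, $k=9,8,7,6$ & no $k$ on a line\\ \hline
$1/5\le c<2/9$ & no five on a line\\ \hline
$2/9\le c<1/4$ & no five on a line, not all on a conic\\ \hline
$1/4\le c<2/7$ & no four on a line, no eight on a conic\\ \hline
$2/7\le c<3/10$ & no four on a line, no seven on a conic\\ \hline
$3/10\le c<1/3$ & as in the previous row, and no cubic through\\
 & all the points is singular at one of them\\ \hline
\end{tabular}
\end{center}
\end{corollary}

Let $\widetilde M_{\B c}$ be the symplectic blow-up, and let $\Symp_h(\widetilde M_{\B c})$ be its group of homologically trivial symplectomorphisms.

\begin{corollary}\label{symp}
Let $n\ge5$ and $\B c=(c,\dots,c)$. Suppose that $c<5/(n+10)$, or that $n\le9$ and $c<1/3$. Then $\operatorname{B}\Symp_h(\widetilde M_{\B c})$ is weakly homotopy equivalent to the homotopy orbit $(F_{\B c})_{h\PGL(3,\C)}$. In particular, $\Symp_h(\widetilde M_{\B c})$ is connected.
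\end{corollary}

For every $n\ge16$ this includes forms on which the first Chern class has negative area.

The equivalence in Theorem \ref{main} comes from a comparison map $F_{\B c}\to\IEmb_n(\B c,\cp^2)$, which is defined up to homotopy for all capacities (Proposition \ref{model}). One might expect it to be an equivalence whenever the balls are small and fill a small part of the volume. This is false.

\begin{theorem}\label{failure}
For every $\epsilon>0$ there are capacities with $c_i<\epsilon$ for all $i$ and $\sum c_i<9$ for which the comparison map is not an isomorphism on integral homology.
\end{theorem}

Thus, for small balls, the duality between balls and points first breaks down at a total capacity between $5$ and $9$. We do not determine this threshold. When $c_1+c_2+c_3\ge1$, our method gives only an isomorphism on homology, for example under condition (i).

Our approach is to replace $\IEmb_n(\B c,\cp^2)$ by the space of pairs $(J,\B p)$ for which the inequalities defining $F_{\B c}$ hold for $J$-holomorphic curves, and then to grow the balls one at a time. The curves that begin to obstruct while a ball grows pass through its centre. Projection from that centre turns a curve of degree at most four into a cover of degree at most three. Since a holomorphic vector field on $\cp^1$ can be prescribed at three points, such curves can be deformed to algebraic ones in families, whatever their singularities.

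Several ingredients go back to earlier work. The framework of varying symplectic forms and almost complex structures together is that of \cite{McD00,LP,AKP1}. Strata of almost complex and integrable structures were compared by Abreu, Granja and Kitchloo \cite{AGK}. Fibred structures and multisections of low degree were used by Siebert and Tian \cite{ST} in the symplectic isotopy problem. Theorem \ref{failure} uses the non-Pappus arrangement of symplectic lines, for which see \cite{RS}.

\medskip
\paragraph{\bf Organization of the paper.}
Section \ref{S2} constructs the model for the embedding space, states the main geometric result, Theorem \ref{geometric}, and deduces Theorem \ref{main} and its corollaries. Section \ref{S3} reduces the model to fibred almost complex structures. Section \ref{S4} describes the strata defined by curves of degree at most four. Theorem \ref{geometric} is proved in Section \ref{S5}, and Theorem \ref{failure} in Section \ref{S6}.

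\section{Symplectic balls and pseudoholomorphic curves}\label{S2}

\subsection{General setting}
An \emph{equivalence} is a weak homotopy equivalence. When a space is defined by a condition near a closed set, compact families are required to satisfy it on a uniform neighbourhood. A \emph{cycle} is a positive integer combination of irreducible closed pseudoholomorphic curves.

We use positivity of intersections and adjunction \cite[Appendix E]{MS}. Distinct irreducible curves with multiplicities $m,m'$ at a point have local intersection number at least $mm'$, with equality if they have no common tangent. A point of multiplicity $m$ lowers the geometric genus by at least $\binom m2$.

Put $K=-3L+\sum E_i$. A \emph{class} is an element $A=dL-\sum m_iE_i$ with integers $d\ge1$, $m_i\ge0$ and
\[
\sum m_i(m_i-1)\le(d-1)(d-2),\qquad\text{that is,}\qquad A^2+K\cdot A\ge-2.
\]
Its area is $\ell_A(\B c)=d-\sum m_ic_i$, and we call it \emph{obstructive} if $\ell_A(\B c)\le0$. By the Cauchy--Schwarz inequality, an obstructive class satisfies
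\[
A^2<0\qquad\text{and}\qquad d\le\sum c_i+d\,\Big(\sum c_i^2\Big)^{1/2}.
\]
So there are finitely many obstructive classes, and they do not change when the capacities are slightly increased. This remains true if some capacities are zero.

Let $\mJ$ be the contractible space of almost complex structures tamed by $\omega$. Given $(J,\B p)\in\mJ\times\Conf_n(\cp^2)$, an irreducible $J$-curve has a class, recording its degree and its multiplicities at the $p_i$. The classes of distinct curves have nonnegative product. In particular, an obstructive class has at most one representative. Define
\[
\mX_{\B c}=\{(J,\B p)\mid\text{no irreducible $J$-curve has an obstructive class}\}.
\]
We regard $F_{\B c}$ as the subspace of $\mX_{\B c}$ where $J=J_0$.

We also work on the blow-up $Y$ of $\cp^2$ at a fixed point $o$, which plays the role of $p_n$. Let $S\subset Y$ be the exceptional curve. On $Y$ we consider structures that make $S$ holomorphic and are tamed by a symplectic form positive on $L$, together with $\B p\in\Conf_{n-1}(Y\setminus S)$. The class of an irreducible curve $C\ne S$ is defined as before, with $d=C\cdot L$ and $m_n=C\cdot S$.

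\begin{lemma}\label{compact}
Let $(J_j,\B p_j)$ and $(J,\B p)$ be pairs on $\cp^2$ or on $Y$, with $\B p_j\to\B p$. Suppose that the $J_j$ are bounded, are uniformly tamed by one symplectic form, and converge to $J$ uniformly on compact subsets of the complement of $\B p$. Let $C_j$ be irreducible $J_j$-curves of class $A=dL-\sum m_iE_i$. Then a subsequence converges to a $J$-holomorphic cycle $Z$ with $\mult_{p_i}Z\ge m_i$ at each point of $\B p$.
\end{lemma}

\begin{proof}
The areas are bounded, so a subsequence converges to a closed integral current $Z$. The supports converge as well, by the monotonicity inequality. The current $Z$ is positive for $J$ away from $\B p$, hence everywhere. So it is a $J$-holomorphic cycle, by the regularity theorem for positive integral cycles \cite{Ta,RT}.

Call an irreducible curve of homology class $L$ a line. Choose a $J$-line $\lambda$ through $p_i$ that is not tangent to $Z$ there, and another point $q\in\lambda$. There are $J_j$-cycles $\lambda_j$ of class $L$ through $q$ and the $i$th point of $\B p_j$ \cite{Gr}. They converge to $\lambda$, which is the only $J$-cycle of class $L$ through $q$ and $p_i$. In a small ball around $p_i$, the intersection number of $C_j$ and $\lambda_j$ is at least $m_i$. For large $j$ it equals that of $Z$ and $\lambda$, which is $\mult_{p_i}Z$.
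\end{proof}

If $A$ is obstructive, then so is some component of $Z$. If moreover $A$ has an irreducible $J$-representative, then $Z$ equals it, because $A^2<0$. Hence $\mX_{\B c}$ is open. Furthermore, a compact family in $\mX_{\B c}$ stays in $\mX_{\B c}$ under any uniformly tame change of $J$ that is supported close enough to $\B p$, or is small enough in $C^0$. The same holds on $Y$. We refer to such a change as \emph{cutting off}.

\subsection{Taming forms}
We need a Nakai--Moishezon criterion for taming forms. For blow-ups at up to nine points such a criterion is due to Zhang \cite{Zh}. We give a proof for any number of points, using Sullivan's duality. The first lemma is related to work of Elkhadhra \cite{El}.

A positive current $\Theta$ is the integral of $\eta\mapsto\eta(v,Jv)$ against a measure on the unit tangent bundle. For a function $\rho$ write $|d\rho|_v^2=d\rho(v)^2+d\rho(Jv)^2$. For large $R$, let $\chi$ be a function with $\chi=0$ on $(-\infty,-2R]$, $\chi=1$ on $[-R,\infty)$ and $0\le\chi'\le2/R$.

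\begin{lemma}\label{siu}
Let $C$ be an irreducible curve in a closed almost complex $4$-manifold, and let $\Theta$ be a closed positive current. Then $\Theta=\lambda C+\Theta'$ with $\lambda\ge0$, where $\Theta'$ is closed, positive, has no mass on $C$, and satisfies $[\Theta']\cdot[C]\ge0$.
\end{lemma}

\begin{proof}
We first construct a Hermitian line bundle with connection, dual to $C$, and a section $\zeta$ that vanishes exactly on $C$, is smooth off $C$, and satisfies $|\bar\partial\zeta|=O(|\zeta|)$. Along the smooth part of $C$, any transverse defining section with complex linear derivative has this property.

Near a singular point, choose coordinates $(z,w)$ in which the discs $z=\text{const}$ are holomorphic with holomorphic coordinate $w$, and are not tangent to $C$ at the point \cite[Section 5]{Ta}. The $(0,1)$-vectors are spanned by $\partial_{\bar w}$ and a field $X=\partial_{\bar z}+\mu\partial_z+b\partial_w$. Over $z\ne0$ the curve is a union of local graphs $w=\phi_i(z)$ with bounded derivatives, and $\partial_{\bar z}\phi_i+\mu\partial_z\phi_i=b$ on the $i$th graph. Subtracting this equation gives $X(w-\phi_i)=O(|w-\phi_i|)$. So the Lipschitz function $f=\prod(w-\phi_i(z))$ satisfies $\partial_{\bar w}f=0$ and $Xf=O(|f|)$. Smoothing $\log f$ along $\{z=0\}\setminus C$ at a small enough scale preserves the bound on $\bar\partial\log f$. Gluing to the section along the smooth part gives $\zeta$.

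Write $\nabla\zeta/\zeta=d\rho+i\alpha$, with $\rho=\log|\zeta|$. Then $\theta=-d\alpha$ is a smooth form dual to $2\pi[C]$, and $(d\rho\wedge\alpha)(v,Jv)\ge\frac12|d\rho|_v^2-O(1)$. Since $\Theta$ vanishes on $d(\chi(\rho)\alpha)$,
\[
\Theta\big(\chi(\rho)\theta\big)=\Theta\big(\chi'(\rho)\,d\rho\wedge\alpha\big)\ge\tfrac12\int\chi'(\rho)|d\rho|_v^2-O(1/R).
\]
The left side is bounded. Hence $\int|d(\chi\circ\rho)|_v^2=O(1/R)$, and the limit $\Theta'$ of $\chi(\rho)\Theta$ as $R\to\infty$ is closed. The same inequality gives $\Theta'(\theta)\ge0$. Finally, $\Theta-\Theta'$ is a closed positive current supported on $C$, so it is a multiple of $C$ by the constancy theorem.
\end{proof}

\begin{proposition}\label{NM}
Let $J$ be an almost complex structure on a blow-up of $\cp^2$, tamed by a symplectic form $\sigma$. Let $a$ be a cohomology class with $a^2>0$ and $a\cdot[\sigma]>0$ that is positive on every irreducible $J$-curve. Then $a$ is represented by a symplectic form taming $J$.
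\end{proposition}

\begin{proof}
By \cite{Su}, the open cone of taming classes consists of the classes that are positive on all nonzero closed positive currents. Suppose that $a$ is not in it, and let $a'$ be the first point outside it on the segment from $[\sigma]$ to $a$. Then $a'$ satisfies the same hypotheses as $a$, and it vanishes on some closed positive current $\Theta\ne0$.

Every exceptional class is represented by a $J$-cycle, so $a'$ is positive on all of them. The walls of exceptional classes are locally finite in the positive cone. We can therefore choose a rational class $a''$ close to $a'$, positive on all exceptional classes, such that $a'-a''$ is a taming class. A large multiple of $a''$ has nonzero Gromov invariant \cite[Lemma 2.2]{McD98}, so it is represented by a $J$-cycle. Let $C_i$ be its components. Lemma \ref{siu} gives $\Theta=\sum\lambda_iC_i+\Theta'$ with $a''\cdot\Theta'\ge0$. Hence
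\[
0=a'\cdot\Theta\ge\sum\lambda_i\,a'\cdot C_i+(a'-a'')\cdot\Theta'>0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{standard}
Suppose that $\sigma$ tames $J$, and that $J$ is standard near $Z$, which is a point or an exceptional curve. Let $\tau$ be a K\"ahler form near $Z$ that is cohomologous to $\sigma$ there. Then some form cohomologous to $\sigma$ tames $J$, equals $\tau$ near $Z$, and equals $\sigma$ outside a given neighbourhood of $Z$.
\end{lemma}

\begin{proof}
Write $\sigma=\tau+d\gamma$ near $Z$. Put $\rho=\log|x|$, where $x\in\C^2$ is the standard blown-down coordinate, and $d^c\rho=-d\rho\circ J$. Fix a bump function $\psi$ equal to $1$ near $Z$. The form
\[
\tau+d\big(\chi(\rho)\gamma\big)+R^{-1/2}d\big(\psi\,\chi(\rho)\,d^c\rho\big)
\]
extends by $\sigma$. Since $dd^c\rho\ge0$, its value on $(v,Jv)$ is at least that of $(1-\chi)\tau+\chi\sigma$ plus
\[
\chi'\big(R^{-1/2}|d\rho|_v^2-O(|d\rho|_v)\big)-O(R^{-1/2})\ \ge\ -O(R^{-1/2}).
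\]
So it tames $J$ for large $R$.
\end{proof}

\subsection{A model for the embedding space}
We recall the blow-up construction of \cite{MP}. Let $\tau_i$ be the pull-back of the standard form on $\C^2$ by the radial map $x\mapsto(1+c_i/(\pi|x|^2))^{1/2}x$. It extends to a K\"ahler form on the blow-up, for which the exceptional curve has area $c_i$. The pull-back by any radial map with increasing profile is K\"ahler. By changing profiles near zero, one can therefore blow down a taming form that equals $\tau_i$ near an exceptional curve, or make a small blow-up of one that is standard near a point.

\begin{proposition}\label{model}
For all positive capacities with $\sum c_i^2<1$, there is a chain of $\PU(3)$-equivariant equivalences between $\IEmb_n(\B c,\cp^2)$ and $\mX_{\B c}$.
\end{proposition}

The comparison map of the Introduction is the inclusion $F_{\B c}\subset\mX_{\B c}$ followed by this chain.

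\begin{proof}
Let $\mE$ be the space of pairs $(\phi,J)$, where $J\in\mJ$ and $\phi$ is a symplectic and $J$-holomorphic embedding of a neighbourhood of the balls. The choice of $J$ is contractible, and the reparametrization group of a ball is equivalent to $\U(2)$. So $\mE/\U(2)^n\to\IEmb_n(\B c,\cp^2)$ is an equivalence. By Lelong's inequality, a $J$-curve has area at least $m_ic_i$ in the $i$th ball, and it has positive area outside the balls. Taking centres therefore gives a map $\mE/\U(2)^n\to\mX_{\B c}$.

Let $\mX'$ be the space of pairs $(\gamma,J)$, where $\gamma$ is the germ at the centres of a symplectic and $J$-holomorphic embedding and $(J,\gamma(0))\in\mX_{\B c}$. Symplectic germs with given centres form a space equivalent to $\U(2)^n$. Cutting off $J$ then shows that $\mX'/\U(2)^n\to\mX_{\B c}$ is an equivalence. It remains to treat the restriction map $\mE\to\mX'$. Both spaces fibre over the space of symplectic germs, so we fix $\gamma$ and compare the fibres.

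These fibres can be defined for every form in the space $\Omega$ of symplectic forms cohomologous to $\omega$ for which $\gamma$ is symplectic. By Moser's argument they form two fibrations over $\Omega$, and it suffices to compare the total spaces.

The second total space projects with convex fibres onto the space $\mA$ of structures that make $\gamma$ holomorphic, are tamed by a form in $\Omega$, and have no obstructive curve. The first fibres over the contractible space of smooth embeddings of the balls with germ $\gamma$. It is thus equivalent to the space $\mQ$ of tame pairs $(\sigma,J)$ that are standard near one fixed smooth embedding. We must show that $\mQ\to\mA$ is an equivalence.

Blow up the centres using $\gamma$. Let $\widetilde\Omega$ be the space of symplectic forms in the class $L-\sum c_iE_i$ that equal $\tau_i$ near the $i$th exceptional curve. Let $\widetilde\mQ$ be the space of tame pairs $(\tilde\sigma,J)$ with $\tilde\sigma\in\widetilde\Omega$ and $J$ standard near these curves. The projection $\widetilde\mQ\to\widetilde\Omega$ has contractible fibres. The projection $\widetilde\mQ\to\mA$ has convex fibres and is onto, by Proposition \ref{NM} and Lemma \ref{standard}. Both are equivalences.

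Finally, given $(\sigma,J)\in\mQ$, choose a radial diffeomorphism $g$ from the complement of the centres to the complement of the balls. We take it equal to the above radial maps near the centres, and to the identity outside the region where the pair is standard. This is a convex choice, and $(g^*\sigma,J)\in\widetilde\mQ$. For each $g$, pull-back identifies the forms that are standard near the balls with $\widetilde\Omega$. Hence $\mQ\to\widetilde\mQ\to\widetilde\Omega$ is an equivalence, and so is $\mQ\to\widetilde\mQ\to\mA$.
\end{proof}

\subsection{The main geometric result and a proof of Theorem \ref{main}}
A \emph{system} is a set of distinct obstructive classes with pairwise nonnegative products. Its degree is the sum of their degrees. For a class $A$, put
\[
\cod A=\sum\binom{m_i+1}2-\frac{d(d+3)}2=\frac{K\cdot A-A^2}{2}.
\]

\begin{theorem}\label{geometric}
Suppose that $\sum c_i^2<1$ and that every system has degree at most four. Then the inclusion $F_{\B c}\subset\mX_{\B c}$ is an isomorphism on integral homology. If moreover $\cod A\ge2$ for every obstructive class $A$, then both spaces are simply connected and the inclusion is an equivalence.
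\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{model}, it suffices to check the hypotheses of Theorem \ref{geometric}. Put $s=\sum c_i$. In case (i) we have $\sum c_i^2\le c_1s<5/8$. In case (ii) we have $\sum c_i^2\le(c_1+c_2+c_3)^2<1$.

Consider a system of $q$ classes with sum $dL-\sum m_iE_i$. Then
\begin{equation}\label{genus}
\sum m_ic_i\ge d,\qquad\sum m_i(m_i-1)\le d^2-3d+2q\le d(d-1).
\end{equation}
Assume (i) and $d\ge5$. Since $m\le1+\binom m2$, we get $d\le s+c_1\binom d2$. This excludes $d=5$, and for $d=6$ it forces $c_1>1/5$, hence $s<3$. The Cauchy--Schwarz inequality $(\sum m_ic_i)^2\le s\sum m_i^2c_i$ and \eqref{genus} give $d-s\le sc_1(d-1)$. Therefore
\[
\frac{d-s}{d-1}<\frac{s(5-s)}{10}.
\]
This fails for $s\le1$, and for $s>1$ the left side increases with $d$. For $d=6$ it says that $3<s<4$, and for $d=7$ it says that $3s^2-20s+35<0$. Both are impossible, so $d\le4$.

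Every class has $m_i\le d$. If $K\cdot A\le0$, that is, $\sum m_i\le3d$, then $\sum m_ic_i\le d(c_1+c_2+c_3)<d$. So obstructive classes have $K\cdot A\ge1$. In case (ii), a system thus has $\sum m_i\ge3d+q$. The Cauchy--Schwarz inequality and \eqref{genus} give $(3d+q)^2/9\le d^2+3q$. This means $6d+q\le27$, so again $d\le4$.

Finally, an obstructive class with $\cod A\le1$ must have $K\cdot A=1$ and $A^2=-1$. Then $d\ge3$ and $(3d+1)^2\le n(d^2+1)$, so $n\ge10$. Also $\sum c_i^2\ge d^2/(d^2+1)\ge9/10$. Neither (i) nor (ii) allows this.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nine}]
We have just seen that obstructive classes have degree at most four. For $d=1,2,3,4$ the sum $\sum m_i$ is at most $9,9,10,12$ respectively. Listing the classes with $c\sum m_i\ge d$ gives the table.
\end{proof}

\begin{proof}[Proof of Corollary \ref{symp}]
Let $\Sigma$ be the exceptional divisor. The stabilizer of the balls in $\Symp(\cp^2)\simeq\PU(3)$ is equivalent to the group $\Symp(\widetilde M_{\B c},\Sigma)$ of symplectomorphisms preserving each component of $\Sigma$ \cite{LP}, \cite[Section 2.1]{AKP1}. Our equivalences are $\PU(3)$-equivariant, so
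\[
\operatorname{B}\Symp(\widetilde M_{\B c},\Sigma)\simeq(F_{\B c})_{h\PGL(3,\C)}.
\]
Since $c<1/3$, the $E_i$ have minimal area among exceptional classes. They are therefore represented by embedded spheres for every tame $J$ \cite[Lemma 1.2]{P2}. Hence the orbit of $\Sigma$ is contractible, and $\Symp(\widetilde M_{\B c},\Sigma)\simeq\Symp_h(\widetilde M_{\B c})$. This group is connected because $F_{\B c}$ is simply connected.
\end{proof}

\section{Fibred almost complex structures}\label{S3}

The spaces $\mX_{\B c}$ and $F_{\B c}$ fibre over $\cp^2$ by the last point. Let $\mX^o_{\B c}$ and $F^o_{\B c}$ be the fibres over $o$. Let $\pi\colon Y\to S$ be the ruling, so that $Y\setminus S$ is the total space of $\mathcal O(1)$. We use local holomorphic coordinates $(z,w)$ with $\pi=z$.

Let $\mV$ be the space of positively oriented almost complex structures that agree with $J_0$ on vertical vectors and on $TY|_S$. Their $(0,1)$-vectors are spanned by
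\[
\partial_{\bar w}\quad\text{and}\quad\partial_{\bar z}+\mu\,\partial_z+b\,\partial_w,\qquad|\mu|<1,
\]
where $\mu$ and $b$ vanish on $S$. Any compact family of them is tamed by a K\"ahler form plus a large multiple of the area form of the base. We call the structure \emph{fibred} if $\mu=0$, that is, if $\pi$ is holomorphic.

Fibred structures $J_b$ are parametrized by the vector space $\mB$ of $(0,1)$-forms $b$ on the base with values in vertical vector fields that vanish on $S$. A local section is $J_b$-holomorphic exactly when
\begin{equation}\label{CR}
\partial_{\bar z}w=b(z,w).
\end{equation}
Put $\mW=\mB\times\Conf_{n-1}(Y\setminus S)$. Let $\mW_{\B c}\subset\mW$ and $\mV_{\B c}\subset\mV\times\Conf_{n-1}(Y\setminus S)$ be the open sets of pairs without obstructive curves. The part of $\mW_{\B c}$ where $b=0$ is $F^o_{\B c}$.

\begin{proposition}\label{fibred}
For positive capacities, there is a chain of equivalences between $\mX^o_{\B c}$ and $\mW_{\B c}$ that is compatible with the inclusions of $F^o_{\B c}$.
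\end{proposition}

\begin{proof}
\emph{Step 1: lifting to $Y$.} By cutting off, we may restrict to structures equal to $J_0$ near $o$. Let $\mD$ be the group of homologically trivial diffeomorphisms of $\cp^2$ that are the identity near $o$. It acts transitively on the symplectic forms that are cohomologous to $\omega$ and equal to it near $o$, by Taubes' theorem \cite{Ta}. The stabilizer is weakly contractible, by Gromov's theorem \cite{Gr}. Let $\mA$ be the space of pairs $(J,\B p)$ without obstructive curves such that $J=J_0$ near $o$ and $J$ is tamed by one of these forms. The taming form is a convex choice, so $\mX^o_{\B c}\simeq\mA_{h\mD}$.

Let $\mA'$ be the space of pairs on $Y$ without obstructive curves such that $J=J_0$ on $TY|_S$. Let $\mD'$ be the group of homologically trivial diffeomorphisms of $Y$ that fix $S$ pointwise, with derivative along $S$ complex linear and inducing the identity on the normal bundle. Lifting gives an equivalence $\mD\to\mD'$, by uniqueness of tubular neighbourhoods. It also gives an equivalence $\mA\to\mA'$. Indeed, a $C^0$-small cutting off makes $J$ equal to $J_0$ near $S$, and then a taming form can be blown down using Lemma \ref{standard}. Thus $\mX^o_{\B c}\simeq\mA'_{h\mD'}$.

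\emph{Step 2: straightening the ruling.} For $(J,\B p)\in\mA'$, the $J$-spheres in the class $L-S$ are the fibres of a smooth fibration with section $S$ \cite{McD90}. Each fibre is biholomorphic to the standard fibre through the same point of $S$, by a map inducing the identity on the normal line of $S$. This map is unique up to a translation. Hence $\mA'=\mD'\times_{\mathcal T}\mV_{\B c}$, where $\mathcal T$ is the contractible group of fibrewise translations of $\mathcal O(1)$. It follows that $\mA'_{h\mD'}\simeq\mV_{\B c}$.

\emph{Step 3: the inclusion $\mW_{\B c}\subset\mV_{\B c}$.} By cutting off $(\mu,b)$, we may restrict both spaces to structures equal to $J_0$ near $\B p$. These lift to the blow-up of $Y$ at $\B p$. By Proposition \ref{NM}, the absence of obstructive curves means that the lift is tamed by a form $\sigma$ in the class $L-\sum c_iE_i$. Adding $\sigma$ to the data does not change either homotopy type.

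Now forget $J$. In both cases we obtain the pairs $(\B p,\sigma)$ for which $\sigma$ is symplectic, tames $J_0$ along the $n$ exceptional curves, and is positive on the fibres of $\pi$ elsewhere. The space of forgotten $J$ is contractible in both cases. To see this, split the tangent space at a point into the vertical plane and its $\sigma$-orthogonal complement. Then $J$ is block triangular. Its horizontal block is an arbitrary positive complex structure in the first case, and is prescribed in the fibred case. Given that block, the off-diagonal blocks for which $J$ is tame form a convex set containing zero.
\end{proof}

\section{Strata defined by curves of degree at most four}\label{S4}

\subsection{Special fibres}
Let $D$ be a reduced $J_b$-curve that does not contain $S$, with
\[
d=D\cdot L\le4,\qquad m=D\cdot S\ge1.
\]
Let $D^h$ be the union of its components that are not fibres. The ruling is a holomorphic map of degree $d-m$ on the normalization of $D^h$. Define
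\[
T=\begin{cases}D^h&\text{if $m=1$ and $d\ge3$ (case I),}\\ D^h\cup S&\text{otherwise (case II).}\end{cases}
\]
In both cases $T$ has degree $k\le3$ over the base. A fibre is \emph{special} if it lies in $D$ or meets $T$ in fewer than $k$ points. All singular points of $D\cup S$ lie on special fibres, except possibly the transverse intersection point of $D$ and $S$ in case I.

Near a special fibre $z=z_a$, substitute $z-z_a=t^6$. Then $T$ splits into smooth sheets $w_1(t),\dots,w_k(t)$. By \eqref{CR}, the difference $u=w_i-w_j$ satisfies $|\bar\partial u|=O(|u|)$. Hence
\begin{equation}\label{contact}
w_i-w_j=\gamma_{ij}\,t^{\nu_{ij}}+O(|t|^{\nu_{ij}+1}),\qquad\gamma_{ij}\ne0,\quad\nu_{ij}\ge0.
\end{equation}
In particular, there are finitely many special fibres. The \emph{type} of a special fibre consists of the monodromy permutation of the sheets, the contact orders $\nu_{ij}$, and whether the fibre lies in $D$. It determines the multiplicities of the branches of $D$. Indeed, a branch of local degree $e>1$ has multiplicity $\min(e,e\nu/6)$, where $\nu$ is the contact order of two of its consecutive sheets.

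\begin{lemma}\label{semi}
Suppose that a sequence of such curves converges to $D$, with each component converging to a component in the same homology class. Then the curves eventually have at least as many special fibres as $D$. If they have the same number, their special fibres converge to those of $D$ and eventually have the same types.
\end{lemma}

\begin{proof}
Over a small circle around $z_a$ the sheets converge. So the monodromy and the winding numbers of the differences $w_i-w_j$ are eventually constant. If there is no special fibre inside the circle, the winding numbers vanish. If there is exactly one, they are its contact orders. A vertical component of $D$ is a limit of vertical components.
\end{proof}

Fix the homology classes of the components of $D$ and the number $r$ of special fibres. Let $\mM$ be the resulting space of pairs $(b,D)$ with $b\in\mB$, and let $M\subset\mM$ be the part where $b=0$. Types are locally constant on $\mM$.

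We write $\widehat\mB$ for the analogue of $\mB$ in which $b$ need not vanish on $S$. A superscript ``hol'' means that $b$ is holomorphic on each fibre. The bundle of holomorphic vector fields on the fibres is $\mathcal O(1)\oplus\mathcal O\oplus\mathcal O(-1)$, and those vanishing on $S$ form $\mathcal O(1)\oplus\mathcal O$. Both bundles have $H^1=0$. Such a vector field can be prescribed at any three distinct points of a fibre.

\subsection{Transversality}
The manifolds below are locally zero sets of Fredholm maps between Banach spaces, with $b$ as a smooth parameter. The implicit function theorem with parameters therefore applies to them.

\begin{proposition}\label{manifold}
The space $\mM$ is a manifold, and the projection $\mM\to\mB$ is a Fredholm map which is a submersion along $M$.
\end{proposition}

\begin{proof}
Near a given pair, the positions $z_1,\dots,z_r$ of the special fibres determine the vertical components and the normalization $f\colon\widetilde D\to S$ of $D^h$, as a branched cover. We identify these covers using diffeomorphisms of the base that are translations near the $z_a$. The curve is then given by a section $w$ of $f^*Y$ solving \eqref{CR}. We take $w$ in a Sobolev space of high order.

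For sheets through a common point, impose the linear conditions that the holomorphic Taylor coefficients $\partial_t^l(w_i-w_j)(0)$ vanish for $l<\nu_{ij}$. By \eqref{contact}, a solution satisfies these conditions exactly when its contact orders are at least $\nu_{ij}$. For nearby solutions the winding numbers then force equality and exclude further special fibres. So the constrained solutions describe a neighbourhood in $\mM$.

The linearization in $w$ is a real Cauchy--Riemann operator restricted to a subspace of finite codimension. It is therefore Fredholm. Let $\eta$ be a smooth form in its target. At each point of $\widetilde D$ that maps to a special fibre or to $S$, we can solve the linear equation for $\eta$ to any finite order, one order at a time, by a section with zero holomorphic Taylor coefficients. Such a section satisfies the constraints. Thus, modulo the image, $\eta$ is a limit of forms supported away from these points. Each of those is the restriction of some $\dot b\in\mB$. The full linearization has closed and dense image, so it is onto.

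Now let $b=0$. Since $k\le3$, we may instead choose $\dot b$ holomorphic on the fibres and zero near the special fibres, and in case II also zero on $S$. The vanishing of $H^1$ gives $\dot b=\bar\partial g$, where $g$ is a fibrewise holomorphic vector field, zero on $S$ in case II. The restriction of $g$ to $\widetilde D$ satisfies the constraints and solves the linear equation. So the linearization in $w$ alone is onto.
\end{proof}

\subsection{Deformation to algebraic curves}

\begin{proposition}\label{trigonal}
The inclusion $M\subset\mM$ is an equivalence.
\end{proposition}

\begin{proof}
An element of $\mB^{\rm hol}$ has the form $b_0(z)+b_1(z)w$. Solving a $\bar\partial$-equation in $\mathcal O$ and then one in $\mathcal O(1)$ gives a fibrewise affine transformation that takes it to $0$ and depends continuously on it. Hence $\mM^{\rm hol}\cong\mB^{\rm hol}\times M$, and it suffices to show that $\mM^{\rm hol}\subset\mM$ is an equivalence.

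In case I we first drop the condition on $S$. Define $\widehat\mM$ like $\mM$, with $b\in\widehat\mB$. For $(b,D)\in\widehat\mM$, the exceptional class $[S]$ is represented by a holomorphic section together with $j\ge0$ fibres. If $j\ge1$, this section has negative degree, so it is not a component of $D$. But its intersection number with $D$ is $1-j(d-1)<0$, which is impossible. So $j=0$, and there is a unique holomorphic section in the class $[S]$, depending continuously on $(b,D)$. Fibrewise M\"obius transformations act transitively on the smooth sections in this class. Thus $\widehat\mM$ and $\widehat\mM^{\rm hol}$ fibre over the space of these sections, with fibres $\mM$ and $\mM^{\rm hol}$. In case I we may therefore work with $\widehat\mM$.

We now deform any compact family into the fibrewise holomorphic locus, by a homotopy that preserves this locus.

\emph{Step 1: making $b$ vanish near the special fibres.} Let $y$ be a point of $T$ on a special fibre. Use the standard trivialization of $Y$ centred at that fibre, and rotate the fibre coordinate so that $y$ is the origin. These coordinates are unique up to rotations of $z$ and $w$, which commute with the construction below. Let $x(t)=(w_i(t))$ be the vector of sheets through $y$. If $S$ is one of them, we work in the subspace where its entry is zero.

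For $N\ge0$, let $\Lambda_N$ be the subspace where $x_i=x_j$ whenever $\nu_{ij}>N$, and put $\Lambda_{-1}=0$. Let $P(t)$ act as $t^N$ on the orthogonal complement of $\Lambda_{N-1}$ in $\Lambda_N$. Uniformly for $0<|t|\le1$, the norm $|P(t)^{-1}x|$ is comparable to
\begin{equation}\label{norm}
|x|+\sum_{i\ne j}|x_i-x_j|\,|t|^{-\nu_{ij}}.
\end{equation}
So $a(t)=P(t)^{-1}x(t)$ is bounded. By \eqref{CR} it solves
\[
\partial_{\bar t}a=\beta(t,a),\qquad\beta(t,a)=6\bar t^{\,5}P(t)^{-1}b\big(t^6,P(t)a\big),
\]
where $b$ is applied to each entry. By \eqref{norm} and the bounds on the first two derivatives of $b$, the function $\beta$ is bounded and Lipschitz in $a$ on bounded sets, uniformly in $t$.

Let $\psi(t)$ be a radial bump function, equal to $1$ near $0$ and supported in $|t|<\epsilon$. Let $\mathsf C$ be the Cauchy transform on $|t|\le2\epsilon$, which has norm $O(\epsilon)$ on bounded functions. For $s\in[0,1]$ and small $\epsilon$, the equation
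\[
\alpha=\mathsf C\big[(1-s\psi)\,\beta(t,a+\alpha)-\beta(t,a)\big]
\]
has a unique small solution, by the contraction principle. It has size $O(\epsilon)$, depends continuously on all the data, and vanishes for $s=0$. By uniqueness, it is equivariant under the monodromy.

The sheets $x+P\alpha$ thus define a curve that is holomorphic for $(1-s\psi)b$. Their differences have changed by $O(\epsilon|t|^{\nu_{ij}})$. So the contact orders are the same and there are no new collisions.

Do this at every $y$, and cut off $\alpha$ on the annulus $\epsilon<|t|<2\epsilon$. Over this annulus the sheets are distinct. Add to $(1-s\psi)b$ the fibrewise holomorphic term of least norm that makes the new $T$ holomorphic there. It exists because $k\le3$, and it is smooth and supported over the annulus. This is the required homotopy. At $s=1$, the form $b$ vanishes near all special fibres.

\emph{Step 2: interpolation.} Let $b^T$ be the fibrewise holomorphic form of least norm that agrees with $b$ on $T$. It is smooth away from the special fibres, again because $k\le3$, and it is zero near them. In case II it vanishes on $S$. The curve $D$ is holomorphic for $(1-s)b+sb^T$ for all $s\in[0,1]$.

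Both homotopies keep $b$ fibrewise holomorphic if it is so initially. Hence all relative homotopy groups vanish.
\end{proof}

\subsection{Adding the marked points}
Let $\B A$ be a system of degree at most four whose sum has $m_n\ge1$. Let $V(\B A,r)\subset\mW$ be the set of pairs for which every class in $\B A$ is represented by an irreducible curve, and the union $D$ of these curves has $r$ special fibres. Let $\mW^0\subset\mW$ be the slice $b=0$.

\begin{proposition}\label{strata}
Each component of $V=V(\B A,r)$ is a submanifold of $\mW$ of finite codimension, transverse to $\mW^0$. The inclusion $V\cap\mW^0\subset V$ is an equivalence.
\end{proposition}

\begin{proof}
By Lemma \ref{compact}, we may identify $V$ with the space of triples $(b,D,\B p)$. Each $p_i$ lies in the complement of $D\cup S$, on the smooth part of a given component, or at a singular point with given multiplicities. The singular points vary smoothly over $\mM$, and their multiplicities are locally constant. So $V$ is a manifold and $V\to\mM$ is a submersion.

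We claim that $V\to\mM$ is a fibration. It suffices to trivialize the pair $(Y,D\cup S)$, with its singular points removed, over a smooth finite-dimensional family in $\mM$. Lift the coordinate vector fields of the family to fields tangent to $D\cup S$. At a transverse point of $D\cap S$ we take them smooth. Near any other singular point $y$, we require them to preserve $z-z(y)$, and also $w-w(y)$ along the special fibre. Such lifts exist locally away from $y$, since the horizontal branches are graphs there and avoid the special fibre. They can be patched by a partition of unity. No trajectory reaches a singular point, so the flows are complete. This proves the claim.

The second assertion now follows from Proposition \ref{trigonal}. By Proposition \ref{manifold}, the map $V\to\mW$ is Fredholm and transverse to $\mW^0$. It remains to show that it is an immersion. Consider a tangent vector with $\dot b=0$ and $\dot{\B p}=0$.

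Let a horizontal component have class $A=dL-\sum m_iE_i$ and geometric genus $g$, and let $\kappa$ be the total order of the critical points of its normalization. The normal part of the variation solves a real Cauchy--Riemann equation in the generalized normal bundle \cite{IS}, which has degree $3d-m_n+2g-2-\kappa$. It vanishes at every branch through $p_1,\dots,p_{n-1}$, and there are at least $\sum_{i<n}m_i-\kappa$ such branches. If it were not identically zero, counting zeros would give
\[
K\cdot A\le2g-2\le A^2+K\cdot A,
\]
contradicting $A^2<0$. So every sheet has zero variation away from the special fibres.

Suppose that two sheets meet over $z_a$, with difference $u$ of order $\nu\ge1$. The variation of $u$ at fixed $z$ is
\[
\dot u-\dot z_a\,\partial_zu-\overline{\dot z_a}\,\partial_{\bar z}u=0,
\]
where $\dot u$ is its variation at fixed $t$. Here $\dot u$ and $\partial_{\bar z}u$ are $O(|t|^\nu)$, while $\partial_zu$ has exact order $|t|^{\nu-6}$ by \eqref{contact}. Hence $\dot z_a=0$. A vertical component is obstructive and $c_n<1$, so it contains one of $p_1,\dots,p_{n-1}$ and does not move either. Thus the tangent vector is zero.
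\end{proof}

\section{Comparison with configuration spaces of points}\label{S5}

We now prove Theorem \ref{geometric}. Call $U\subset\mW$ \emph{good} for a local system if the inclusion $U\cap\mW^0\subset U$ is an isomorphism on homology with those coefficients.

After slightly increasing the capacities, we may choose $0<\epsilon<c_n$ such that $1,c_1,\dots,c_{n-1},\epsilon$ are linearly independent over $\mathbb Q$, and such that
\[
\B c'=(c_1,\dots,c_{n-1},\epsilon)
\]
has the same obstructive classes as $(c_1,\dots,c_{n-1},0)$. Let $\B c(t)$ run linearly from $\B 0$ to $\B c'$ for $t\in[0,1]$, and from $\B c'$ to $\B c$ for $t\in[1,2]$. Write $\mW_t=\mW_{\B c(t)}$.

These open sets decrease with $t$. They change only at finitely many \emph{walls}, where some class has area zero. By linear independence, the classes of area zero at one wall are proportional. They are obstructive for $\B c$. If $t>1$ they have $m_n\ge1$. We write $\mW_{t-}$ for the open set just before the wall.

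\begin{lemma}\label{wall}
Let $t$ be a wall. Suppose that either $V=V(\B A,r)$ and no class in $\B A$ has area zero at $t$, or that $V=\mW$, $\B A=\emptyset$ and $t>1$. Then $V\cap\mW_t$ is obtained from $V\cap\mW_{t-}$ by removing finitely many closed submanifolds in succession. Each has the form $V'\cap\mW_{t-}$, where $V'\subset V$ is a union of components of some $V(\B A\cup\{A'\},r')$.
\end{lemma}

\begin{proof}
Put $U=V\cap\mW_{t-}$. At a point of $U$, every irreducible curve has nonnegative area at $t$. At a point of $U\setminus\mW_t$, some curve has area zero. It is unique, since the possible classes are proportional and have negative square. If $A'$ is its class, then $\B A\cup\{A'\}$ is a system, so it has degree at most four. Its sum has $m_n\ge1$. Thus $U\setminus\mW_t$ is the disjoint union of finitely many sets
\[
Z(A',r')=U\cap V(\B A\cup\{A'\},r').
\]

We check that $V\cap V(\B A\cup\{A'\},r')$ is a union of components of $V(\B A\cup\{A'\},r')$. For this, the number of special fibres of the curve $D$ representing $\B A$ must be locally constant there. If $D\cdot S=1$ and $D$ has degree at most two, this number is always one. Otherwise, the curve $T$ attached to $D$ is contained in the one attached to the larger curve, whose types are locally constant.

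Order the sets $Z(A',r')$ by the degree of $A'$, and then by $r'$. We claim that the union of each initial segment is closed in $U$. Take a sequence in $Z(A',r')$ that converges in $U$. By Lemma \ref{compact}, the curves of class $A'$ subconverge to a cycle whose components other than $S$ have total area at most zero. Each of these areas is nonnegative. So they all vanish, no multiplicity increases, and $S$ does not occur. The limit is therefore a multiple of a single curve of area zero. Either that curve has smaller degree, or it has class $A'$ and Lemma \ref{semi} shows that $r'$ does not increase. This proves the claim, and Proposition \ref{strata} completes the proof.
\end{proof}

Suppose that $Z$ is a closed submanifold of codimension $k$ in a submanifold $U\subset\mW$, and that both are transverse to $\mW^0$. The Thom isomorphism \cite{Ee}
\[
H_*(U,U\setminus Z;\mathcal L)\cong H_{*-k}(Z;\mathcal L\otimes\mathfrak o),
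\]
where $\mathfrak o$ is the orientation system of the normal bundle, is compatible with restriction to $\mW^0$. By the five lemma, we obtain:
\begin{equation}\label{remove}
\text{if $U$ is good for $\mathcal L$ and $Z$ is good for $\mathcal L\otimes\mathfrak o$, then $U\setminus Z$ is good for $\mathcal L$.}
\end{equation}

\begin{lemma}\label{good}
For all $t$, all $V=V(\B A,r)$ and every local system on $V$, the set $V\cap\mW_t$ is good.
\end{lemma}

\begin{proof}
We argue by induction on the walls, for all $V$ at once. At $t=0$ this is Proposition \ref{strata}. Let $t$ be a wall. If a class in $\B A$ has area zero at $t$, then $V\cap\mW_t$ is empty. Otherwise, apply Lemma \ref{wall}. The given local system and the orientation system of the normal bundle are defined on the whole of each $V'$. So the inductive hypothesis applies to $V'\cap\mW_{t-}$, and \eqref{remove} gives the result.
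\end{proof}

\begin{proof}[Proof of Theorem \ref{geometric}]
We use induction on $n$. The case $n=0$ is the contractibility of $\mJ$. The capacities $\bar{\B c}=(c_1,\dots,c_{n-1})$ satisfy the same hypotheses as $\B c$.

The pair $(\mX_{\B c'},F_{\B c'})$ is obtained from $(\mX_{\bar{\B c}},F_{\bar{\B c}})$ by pulling back the fibration $\Conf_n(\cp^2)\to\Conf_{n-1}(\cp^2)$, whose base is simply connected. So $H_*(\mX_{\B c'},F_{\B c'})=0$ by induction. For any capacities, the pair $(\mX,F)$ also fibres over the simply connected space $\cp^2$, with fibre $(\mX^o,F^o)$. By the Serre spectral sequence, one of these pairs is acyclic exactly when the other is.

Proposition \ref{fibred} now shows that $\mW_1=\mW_{\B c'}$ is good for integer coefficients. By Lemmas \ref{wall} and \ref{good} and by \eqref{remove}, this property persists across every wall with $t>1$. So $\mW_2=\mW_{\B c}$ is good. Applying Proposition \ref{fibred} again gives $H_*(\mX_{\B c},F_{\B c})=0$.

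Now suppose that $\cod A\ge2$ for all obstructive classes. An irreducible algebraic curve of degree at most four has either one triple point and no other singularity, or at most three double points, which are not collinear. Such points impose independent conditions on curves of that degree. A dimension count then shows that the configurations for which $A$ is represented have complex codimension at least $\cod A$. Hence $F_{\B c}$ is simply connected.

By Proposition \ref{strata}, every component of $V(\{A\},r)$ meets $\mW^0$, and does so transversally. So it has real codimension at least four. Lemma \ref{wall} then gives $\pi_1(\mW_{\B c})\cong\pi_1(\mW_{\B c'})$. Moreover, $\mW_{\B c'}\simeq\mX^o_{\B c'}$ is the complement in $\mX_{\bar{\B c}}$ of the submanifolds $\{p_i=o\}$, which have codimension four. It is simply connected by induction. So $\mX^o_{\B c}$ and $\mX_{\B c}$ are simply connected, and Whitehead's theorem completes the proof.
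\end{proof}

\section{Small balls of large total capacity}\label{S6}

\begin{proof}[Proof of Theorem \ref{failure}]
Start with a generic Pappus arrangement of nine complex lines, which has nine triple points and nine double points. Perturb one line slightly near the triple point given by the conclusion of Pappus' theorem, so that this point splits into three double points. If the perturbation is a translation near the point, the new arrangement is holomorphic for some $J\in\mJ$. By Pappus' theorem, no complex arrangement has the same incidences.

Mark the twenty multiple points, and then further points, so that each line carries exactly $N$ marked points. Here $N>\max(9,1/\epsilon)$. We obtain a configuration $\B p$ of $n<9N$ points. The classes $A_1,\dots,A_9$ of the lines are pairwise orthogonal, with $A_a^2=1-N$ and $K\cdot A_a=N-3$.

Choose $\B c$ close to $(1/N,\dots,1/N)$ and generic in the affine subspace on which all the $A_a$ have area zero. A class of area zero then has the form $A=\sum x_aA_a$. The coefficient $x_a$ is the multiplicity at a point lying only on the $a$th line, so it is a nonnegative integer. Since
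\[
-2\le A^2+K\cdot A=\sum_a\big(x_a^2(1-N)+x_a(N-3)\big)\le-2\sum_ax_a,
\]
the class $A$ is one of the $A_a$.

The $A_a$ are linearly independent. So for each $I\subset\{1,\dots,9\}$ we can choose $\B c^I$ close to $\B c$ such that $A_a$ is obstructive exactly for $a\in I$, while the areas of all other classes keep their signs. All these capacities are less than $\min(\epsilon,1/9)$, and $\sum_ic_i^I<9$. Writing $\mX^I=\mX_{\B c^I}$, we have $\mX^I=\bigcap_{a\in I}\mX^{\{a\}}$ for nonempty $I$.

Let $Z\subset\mX^\emptyset$ be the closed set where all nine classes are represented. Its complement is $\bigcup_a\mX^{\{a\}}$. A $J$-line is determined smoothly by two of its points. The remaining incidence conditions are cut out transversally, because $J$ can be varied near each line away from the others \cite[Section 3.4]{MS}. So $Z$ is a submanifold of finite codimension.

The set $Z$ contains our pair $(J,\B p)$. Indeed, any irreducible $J$-curve other than the nine lines satisfies $\sum m_i\le9d$ by positivity of intersections, so it has positive area. The Thom isomorphism modulo $2$ therefore gives
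\[
H_*(\mX^\emptyset,\mX^\emptyset\setminus Z)\ne0.
\]
On the other hand, $Z$ does not meet $F_{\B c^\emptyset}$, by Pappus' theorem.

Suppose that $F_{\B c^I}\subset\mX^I$ were a homology isomorphism for every $I$. By the Mayer--Vietoris sequence, so would be the inclusion
\[
F_{\B c^\emptyset}=\bigcup_aF_{\B c^{\{a\}}}\ \subset\ \bigcup_a\mX^{\{a\}}=\mX^\emptyset\setminus Z.
\]
Together with the case $I=\emptyset$, this gives $H_*(\mX^\emptyset,\mX^\emptyset\setminus Z)=0$, a contradiction. Hence the comparison map fails to be a homology isomorphism for some $\B c^I$.
\end{proof}

\end{document}
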